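\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}

\title[A Lefschetz theorem for partition polynomials]{A hard Lefschetz theorem behind the unimodality of partition polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For positive integers $d_1,\dots,d_n$, let
$$
H(q)=\prod_{k=1}^n\frac{1-q^{d_k}}{1-q^k}.
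$$
Almkvist's conjecture on the unimodality of $H(q)$ for $d_k=rk$ was recently proved by Mao, Shi and Zhu with Fourier estimates and a computer. For $r=2$, Stanley had derived it from the hard Lefschetz theorem. We prove a Lefschetz theorem for all large $r$, uniformly in $n$, and for large comparable degrees $d_k$ in general. If $\deg H$ is odd, a general complete intersection with variables of weights $1,\dots,n$ and such degrees has the strong Lefschetz property, so $H(q)$ is unimodal. If $\deg H$ is even, the weak Lefschetz property holds away from the central degree, apart from one explicit parity obstruction. The main tool is a criterion, valid for all weights and degrees, which deduces these properties from the solvability of a bin-packing problem.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A polynomial is \emph{unimodal} if its coefficients first weakly increase and then weakly decrease. Several classical unimodal polynomials in the theory of partitions have the form
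\begin{equation}\label{eq:H}
H(q)=\prod_{k=1}^n\frac{1-q^{d_k}}{1-q^k}.
\end{equation}
The degrees $d_k=m+k$ give the Gaussian polynomials of Sylvester's theorem~\cite{Syl78}. The degrees $d_k=rk$ give
$$
F_{r,n}(q)=\prod_{k=1}^n\bigl(1+q^k+\dots+q^{(r-1)k}\bigr).
$$
For $r=2$, unimodality is a theorem of Hughes~\cite{Hug77}, and an analytic proof was found by Odlyzko and Richmond~\cite{OR82}. Almkvist~\cite{Alm85,Alm89} conjectured that $F_{r,n}(q)$ is unimodal whenever $r$ is even or $n\ge11$, and he settled $r\le20$. Mao, Shi and Zhu~\cite{MSZ26} have now proved the whole conjecture by analytic estimates and exact computation.

Stanley~\cite{Sta80} explained the theorems of Sylvester and Hughes by the hard Lefschetz theorem. To ask for such an explanation in general, give $x_k$ the weight $k$, and let
$$
A=\C[x_1,\dots,x_n]/(f_1,\dots,f_n)
$$
be a complete intersection defined by weighted homogeneous forms of degrees $d_1,\dots,d_n$. Its Hilbert series is $H(q)$, and its top degree is $D=\sum_k(d_k-k)$. The algebra $A$ has the \emph{strong Lefschetz property} if
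$$
x_1^{D-2j}\colon A_j\longrightarrow A_{D-j}
$$
is bijective for all $j\le D/2$. This implies that $H(q)$ is unimodal.

Let $A(r,n)$ be the ring of symmetric polynomials in $y_1,\dots,y_n$ modulo the elementary symmetric polynomials in $y_1^r,\dots,y_n^r$. It is a complete intersection with Hilbert series $F_{r,n}(q)$. The even case of a conjecture of McDaniel, Chen, Iarrobino and Macias Marques reads as follows.

\begin{conjecture}[\cite{MCIM21}; see also \cite{AM25}]\label{con}
If $r$ is even, then $A(r,n)$ has the strong Lefschetz property.
\end{conjecture}

The case $r=2$ is Stanley's, and Abdallah and McDaniel~\cite{AM25} proved the case $n=2$. To explain unimodality, any one complete intersection with the right degrees would do. The Lefschetz property is an open condition, so the question is whether it holds for a \emph{general} complete intersection, that is, for all $(f_1,\dots,f_n)$ in a nonempty Zariski open set. When all weights are $1$ the answer is yes, since the ideal $(x_1^{d_1},\dots,x_n^{d_n})$ works~\cite{Sta80,Wat87}. That argument extends to weights and degrees with strong divisibility relations; see~\cite{FSV16}. For the weights $1,\dots,n$, however, the only linear form up to scaling is $x_1$, and the ideal $(x_1^r,\dots,x_n^r)$ already contains $x_1^r$.

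Our first result is a Lefschetz theorem for Almkvist's degrees.

\begin{theorem}\label{thm:alm}
There is an absolute constant $R_0$ with the following property. Let $r\ge R_0$ and $n\ge1$, and let $A$ be a general complete intersection with weights $1,\dots,n$ and degrees $r,2r,\dots,nr$.
\begin{enumerate}
\item[\rm(i)] If $r$ is even and $n\equiv1,2\pmod4$, that is, if $D$ is odd, then $A$ has the strong Lefschetz property.
\item[\rm(ii)] If $r$ is even or $n$ is odd, then $x_1\colon A_{j-1}\to A_j$ is injective for all $j<D/2$.
\end{enumerate}
\end{theorem}

The degrees need not be in arithmetic progression. Call $d_1,\dots,d_n$ \emph{admissible} if a complete intersection with these degrees exists; Lemma~\ref{lem:adm} makes this a numerical condition. At least $\lfloor n/2\rfloor$ admissible degrees are even. If exactly $\lfloor n/2\rfloor$ are even, put
$$
E=\sum_{d_k\text{ even}}d_k-\sum_{k\text{ even}}k,
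$$
and otherwise put $E=0$. In the first case $A/(x_1,x_3,x_5,\dots)$ is a complete intersection of top degree $E$, so $A_E\ne x_1A_{E-1}$ for every choice of the forms.

\begin{theorem}\label{thm:main}
There are absolute constants $R_0$ and $n_0$ with the following property. Let $n\ge4$ and $R\ge R_0$, and suppose that either
\begin{enumerate}
\item[\rm(A)] $d_k=kr_k$ with integers $R\le r_k\le 5R/4$, or
\item[\rm(B)] the degrees are admissible and $Rn\le d_k\le 7Rn/5$.
\end{enumerate}
Let $A$ be a general complete intersection with weights $1,\dots,n$ and degrees $d_1,\dots,d_n$.
\begin{enumerate}
\item[\rm(i)] If $D$ is odd, then $A$ has the strong Lefschetz property, and $H(q)$ is unimodal.
\item[\rm(ii)] If $D$ is even, then $A_s=x_1A_{s-1}$ for all $s>\max\{D/2+1,E\}$.
\item[\rm(iii)] If $D$ is even, $n\ge n_0$ and $E\le(D+\max_kd_k)/2$, then $H(q)$ is unimodal.
\end{enumerate}
\end{theorem}

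Family (A) counts partitions with a separate multiplicity bound for each part. Family (B) contains the Gaussian polynomials with $m\ge R_0n$, and it covers every regular sequence of $n$ symmetric polynomials in $n$ variables with degrees in the given range. Parts (i) and (ii) are special cases of Theorem~\ref{thm:general}, which allows any large degrees that satisfy certain necessary conditions with a little room.

The proof rests on a criterion with no hypothesis of size. Its numerical form can be stated without any algebra.

\begin{theorem}\label{thm:pack}
Let $w_1=1,w_2,\dots,w_n$ and $r_1,\dots,r_n$ be positive integers, and write
$$
\prod_{k=1}^n\bigl(1+q^{w_k}+\dots+q^{(r_k-1)w_k}\bigr)=\sum_jh_jq^j.
$$
Fix an integer $s$. Suppose that, whenever $s=a_2w_2+\dots+a_nw_n$ with integers $0\le a_k<r_k$, the multiset consisting of $2a_k+1$ copies of $w_k$ for $2\le k\le n$ has $n$ disjoint submultisets with sums $r_1w_1,\dots,r_nw_n$. Then $h_s\le h_{s-1}$.
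\end{theorem}

For example, take $F_{2,5}(q)$ and $s=8$. The only representation is $8=3+5$, and the multiset $\{2,3,3,3,4,5,5,5\}$ splits into $2$, $4$, $3+3$, $3+5$ and $5+5$.

The algebraic step is an anisotropy argument in characteristic two. This method is due to Papadakis and Petrotou~\cite{PP20}. We use it in the form of the Parseval--Rayleigh identities of Adiprasito, Oba, Papadakis and Petrotou~\cite{AOPP25}, who applied them to generic complete intersections with all weights equal to $1$; see also~\cite{AKOPP26,Poc26}. With such weights a monomial can be cut into factors of any prescribed degrees. With unequal weights this becomes an exact packing problem, and most of our work goes into solving it with a threshold independent of $n$.

Our results have three limits. They concern general forms, so Conjecture~\ref{con} itself remains open. The constant $R_0$ is explicit but very large. For even $D$ we prove neither the strong Lefschetz property nor the injectivity of the central map $A_{D/2-1}\to A_{D/2}$. Remark~\ref{rem:centre} shows that both can fail under the hypotheses of Theorem~\ref{thm:general}.

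Section~\ref{sec:prelim} collects facts on weighted complete intersections. Section~\ref{sec:crit} proves the packing criterion and Theorem~\ref{thm:pack}. In Section~\ref{sec:large} we find a spanning set of monomials and pack each of them. Section~\ref{sec:fourier} treats the coefficients near the centre by a Fourier estimate, which is needed only for Theorem~\ref{thm:main}(iii). Theorems~\ref{thm:alm} and~\ref{thm:main} are deduced in Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}
In this section the variables $x_1,\dots,x_n$ have arbitrary positive integer weights $w_1,\dots,w_n$. Fix positive degrees $d_1,\dots,d_n$, and put
$$
T=\sum_kd_k,\qquad N=\sum_kw_k,\qquad D=T-N.
$$
Forms $f_1,\dots,f_n$ of these degrees are a regular sequence exactly when the quotient $A$ has finite dimension. In that case $A$ has Hilbert series $\prod_k(1-q^{d_k})/(1-q^{w_k})$, the space $A_D$ is one-dimensional, and the pairings $A_j\times A_{D-j}\to A_D$ are perfect. We refer to the last fact as duality. It shows that $x_1\colon A_j\to A_{j+w_1}$ is injective if and only if $A_{D-j}=x_1A_{D-j-w_1}$.

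The next lemma goes back to Friedlander and Halperin~\cite{FH79}; see also~\cite{GLY26}. We give the proof because we need it in characteristic two.

\begin{lemma}\label{lem:adm}
Over an algebraically closed field, a regular sequence of degrees $d_1,\dots,d_n$ exists if and only if, for each $S\subseteq\{1,\dots,n\}$, at least $|S|$ of the degrees lie in the semigroup generated by $\{w_k:k\in S\}$. In that case general forms are a regular sequence.
\end{lemma}
\begin{proof}
A regular sequence still has a finite-dimensional quotient after the variables outside $S$ are set to zero. So at least $|S|$ of the forms survive, and the condition is necessary.

Conversely, assume the condition. Let $V$ be the space of all tuples of forms, and let $S\ne\emptyset$. Vanishing at a given point with support $S$ imposes at least $|S|$ independent linear conditions on $V$. Hence the pairs consisting of such a point and a tuple vanishing there form a variety of dimension at most $\dim V$. By weighted scaling, the nonempty fibres of its projection to $V$ have positive dimension, so the image is not dense. Thus general forms vanish together only at the origin.
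\end{proof}

From now on the degrees are admissible, that is, they satisfy this condition. Take an indeterminate $c_{k,\mu}$ for each $k$ and each monomial $\mu$ of degree $d_k$, and let $K$ be the field they generate over $\mathbb F_2$. Define
\begin{equation}\label{eq:generic}
f_k=\sum_{\deg\mu=d_k}c_{k,\mu}\,\mu,\qquad \cA=K[x_1,\dots,x_n]/(f_1,\dots,f_n).
\end{equation}

\begin{lemma}\label{lem:spec}
Let $\mathcal M$ be a set of monomials of degree $s$.
\begin{enumerate}
\item[\rm(i)] If $\mathcal M$ spans the degree $s$ part of the quotient by some forms of degrees $d_1,\dots,d_n$ over a field of characteristic two, then it spans $\cA_s$.
\item[\rm(ii)] If $\mathcal M$ spans $\cA_s$, then it spans $A_s$ for general complex forms.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the matrix whose columns express the elements of $\mathcal M$, and the monomial multiples of the $f_k$ of degree $s$, in the monomial basis. Regard its entries as elements of $\mathbb Z[c_{k,\mu}]$. Spanning means that the matrix has full row rank. A minor that has a nonzero value in characteristic two is nonzero modulo $2$, and a minor that is nonzero modulo $2$ is a nonzero polynomial.
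\end{proof}

By Lemmas~\ref{lem:adm} and~\ref{lem:spec}(i) with $\mathcal M=\emptyset$, the algebra $\cA$ is a complete intersection.

\section{Proof of Theorem~\ref{thm:pack}}\label{sec:crit}
In this section the weights are arbitrary, except that $w_1=1$.

\subsection{Square roots in characteristic two}
Put $X=x_1\cdots x_n$. The following lemma is the weighted version of the consequence of the Parseval--Rayleigh identity used in~\cite[Section~4]{AOPP25}.

\begin{lemma}\label{lem:root}
Let $v,h,\mu_1,\dots,\mu_n$ be monomials with $\deg\mu_k=d_k$ and
$$
v^2X=h\mu_1\cdots\mu_n.
$$
Let $u$ be a form over $K$ of degree $D-\deg v$. If $u^2h=0$ in $\cA$, then $uv=0$ in $\cA$.
\end{lemma}
\begin{proof}
Choose $m$ and forms $p_{ik}$ with $x_i^m=\sum_kp_{ik}f_k$ for all $i$, and put $\Delta=\det(p_{ik})$. This is a form of degree $mN-T$. Cramer's rule gives
\begin{equation}\label{eq:cramer}
\Delta f_k\in(x_1^m,\dots,x_n^m)\qquad\text{for all }k.
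\end{equation}
A standard lemma on a pair of regular sequences~\cite[Section~2.3]{BH98} says that $\Delta$ generates the annihilator of $(f_1,\dots,f_n)$ in $K[x_1,\dots,x_n]/(x_1^m,\dots,x_n^m)$. In particular, $\Delta\notin(x_1^m,\dots,x_n^m)$.

For a form $g$ of degree $D$, let $\lambda(g)$ be the coefficient of $X^{m-1}$ in $g\Delta$. By the facts just stated, $\lambda$ induces a nonzero linear functional on the line $\cA_D$. So it suffices to show that $\lambda(uv)=0$.

Since $u^2h\in(f_1,\dots,f_n)$, we have $u^2hf_1\cdots f_n\in(f_1^2,\dots,f_n^2)$. Squaring~\eqref{eq:cramer} in characteristic two gives
$$
(u\Delta)^2hf_1\cdots f_n\in(x_1^{2m},\dots,x_n^{2m}).
$$
Expand the $f_k$ by~\eqref{eq:generic} and take the coefficient of $X^{2m-1}$. This yields
\begin{equation}\label{eq:pars}
\sum_{\nu_1,\dots,\nu_n}c_{1,\nu_1}\cdots c_{n,\nu_n}\cdot[X^{2m-1}]\bigl((u\Delta)^2h\nu_1\cdots\nu_n\bigr)=0,
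\end{equation}
where $\nu_k$ runs over the monomials of degree $d_k$. Every coefficient of $(u\Delta)^2$ is a square in $K$. The products $c_{1,\nu_1}\cdots c_{n,\nu_n}$ are distinct squarefree monomials in the indeterminates, so they are linearly independent over the subfield of squares. Hence each term of~\eqref{eq:pars} vanishes. The term with $\nu_k=\mu_k$ gives
$$
0=[X^{2m-1}]\bigl((uv\Delta)^2X\bigr)=\lambda(uv)^2,
$$
as required.
\end{proof}

\subsection{The packing criterion}
Call a monomial $v$ \emph{packable} if $v^2x_2x_3\cdots x_n$ is divisible by a product $\mu_1\cdots\mu_n$ of monomials of degrees $d_1,\dots,d_n$.

\begin{proposition}\label{prop:crit}
The following statements hold.
\begin{enumerate}
\item[\rm(i)] Every packable monomial lies in $x_1\cA$.
\item[\rm(ii)] Suppose that $D$ is odd and that packable monomials span $\cA_s$ for each $s>D/2$. Then $x_1^{D-2j}\colon\cA_j\to\cA_{D-j}$ is bijective for all $j\le D/2$.
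\end{enumerate}
\end{proposition}
\begin{proof}
Let $v$ be packable of degree $s\le D$. Then $v^2X=h\mu_1\cdots\mu_n$, where $h$ is divisible by $x_1$. Lemma~\ref{lem:root} gives
\begin{equation}\label{eq:key}
u\in\cA_{D-s}\ \text{ and }\ x_1u^2=0\quad\Longrightarrow\quad uv=0.
\end{equation}
In particular, $v$ is orthogonal to the kernel of $x_1$ on $\cA_{D-s}$. By duality, the orthogonal complement of this kernel is $x_1\cA_{s-1}$. Monomials of degree greater than $D$ vanish in $\cA$, so (i) follows.

Under the hypotheses of (ii), part (i) and duality show that $x_1$ is injective on $\cA_j$ for all $j<D/2$. Write $D-2j=2l+1$, and suppose that $z\in\cA_j$ satisfies $x_1^{2l+1}z=0$. Then $u=x_1^lz$ has degree $(D-1)/2$, and $x_1u^2=0$. By~\eqref{eq:key}, $u$ annihilates a spanning set of $\cA_{(D+1)/2}$. Hence $u=0$, and therefore $z=0$. Since $\dim\cA_j=\dim\cA_{D-j}$, this proves (ii).
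\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
Take $d_k=r_kw_k$. The forms $x_k^{r_k}$ show that these degrees are admissible, and $\dim\cA_j=h_j$. By Lemma~\ref{lem:spec}(i), the monomials $\prod_kx_k^{a_k}$ of degree $s$ with $0\le a_k<r_k$ span $\cA_s$. Those with $a_1>0$ lie in $x_1\cA$. Those with $a_1=0$ are packable by hypothesis, so they also lie in $x_1\cA$. Thus $\cA_s=x_1\cA_{s-1}$, and $h_s\le h_{s-1}$.
\end{proof}

\section{The Lefschetz property for large degrees}\label{sec:large}
For the rest of the paper $w_k=k$, so that $N=n(n+1)/2$. In this section $n\ge4$, and the degrees are admissible and ordered so that $d_1\le\dots\le d_n$.

For $S\subseteq\{1,\dots,n\}$, let $\tau(S)$ be the top degree of $\cA/(x_k:k\notin S)$. The strong Lefschetz property of $\cA$ would force $\tau(S)\le D/2$ whenever $1\notin S$. We require a slightly stronger inequality for the sets that consist mostly of multiples of one integer. Let $0<\eps<1/2$. We call the degrees \emph{$\eps$-balanced} if
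\begin{equation}\label{eq:bal}
\tau(S)\le\Bigl(\frac12-\eps\Bigr)T
\end{equation}
whenever, for some integer $g\ge3$, at most $\eps n$ elements of $S$ are not divisible by $g$. Fix the constants
\begin{equation}\label{eq:const}
L=\Bigl\lceil\frac{72}{\eps}\Bigr\rceil,\qquad M=\Bigl\lceil\frac{5L}{\eps}\Bigr\rceil,\qquad \eta=10^{-5},\qquad R_\eps=\frac{10^7M}{\eps}.
\end{equation}
The aim of this section is the following theorem.

\begin{theorem}\label{thm:general}
Suppose that the degrees are $\eps$-balanced and that $d_k\ge R_\eps k$ for all $k$. Let $A$ be a general complete intersection over $\C$ with these degrees. If $D$ is odd, then $A$ has the strong Lefschetz property. If $D$ is even, then $A_s=x_1A_{s-1}$ for all $s>\max\{D/2+1,E\}$.
\end{theorem}

We assume its hypotheses throughout Sections~\ref{sub:span} and~\ref{sub:pack}, and we write $R=R_\eps$ there.

\subsection{A spanning set of monomials}\label{sub:span}
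Call a monomial $\prod_kx_k^{a_k}$ \emph{rich} if it has the following two properties.
\begin{enumerate}
\item[(R1)] For each $g\ge3$, more than $\eps n$ indices $k$ satisfy $g\nmid k$ and $a_k>M$.
\item[(R2)] If exactly $\lfloor n/2\rfloor$ of the degrees are even, then $a_k>0$ for some odd $k$.
\end{enumerate}
A monomial multiple of a rich monomial is rich.

\begin{lemma}\label{lem:span}
If $s>\max\{D/2,E\}$, then rich monomials span $\cA_s$.
\end{lemma}
\begin{proof}
Consider sets $\mathcal M$ of monomials that satisfy (R2), have all exponents at most $M+1$, and are such that
\begin{equation}\label{eq:cover}
\cA_s=\sum_{\mu\in\mathcal M}\mu\,\cA_{s-\deg\mu}.
\end{equation}
If (R2) is vacuous, then $\{1\}$ is such a set. Otherwise the set of variables of odd weight is one, because $s>E$.

Suppose that $\mu\in\mathcal M$ fails (R1). Let $S$ be the set of indices at which its exponent is $M+1$. Then~\eqref{eq:bal} applies to $S$. Since $\deg\mu\le(M+1)N$ and $T\ge RN$, we have
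$$
s-\deg\mu>\frac T2-(M+2)N\ge\Bigl(\frac12-\eps\Bigr)T\ge\tau(S).
$$
Thus $\cA_{s-\deg\mu}$ lies in the ideal $(x_k:k\notin S)$. We may therefore replace $\mu$ by the monomials $\mu x_k$ with $k\notin S$, keeping~\eqref{eq:cover} and the bound on the exponents. The degrees increase and are bounded, so the process stops. At that point all members of $\mathcal M$ are rich.
\end{proof}

\subsection{Packing the rich monomials}\label{sub:pack}
We use the bound of Erd\H os and Graham~\cite{EG72} for the Frobenius number, in the following weakened form.

\begin{lemma}\label{lem:EG}
Let $U$ be a set of $l$ integers in $[1,n]$ with greatest common divisor $1$. Then every integer $y\ge2n^2/l$ is a sum of elements of $U$, with repetitions allowed.
\end{lemma}

\begin{proposition}\label{prop:pack}
Every rich monomial of degree $s$, where $s>D/2$ and $s\ne D/2+1$, is packable.
\end{proposition}
\begin{proof}
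Let $v=\prod_kx_k^{a_k}$ be such a monomial. Regard each factor $x_k$ of $v^2x_2\cdots x_n$ as an \emph{item} of size $k$. The total size of the items is
$$
2s+N-1=T+\delta,\qquad\text{where }\delta=2s-D-1.
$$
By hypothesis, $\delta\ge0$ and $\delta\ne1$. We must discard items of total size $\delta$ and use the others to fill $n$ \emph{bins} of sizes $d_1,\dots,d_n$ exactly. The \emph{room} in a bin is its size minus the total size of the items in it.

Call $k$ \emph{heavy} if $a_k>M$. We divide the items into four disjoint groups.
\begin{itemize}
\item The \emph{ladder} consists of one item of each size $2,3,\dots,n$.
\item The \emph{reserve} consists of $2M$ items of each heavy size.
\item If exactly $\lfloor n/2\rfloor$ of the degrees are even, the \emph{spare pair} consists of two further items of odd size. They exist by (R2).
\item All other items form the \emph{bulk}.
\end{itemize}
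Steps 1 and 2 remove the excess and the parity constraint. Step 3 fills most bins, with the reserve making the sums exact. Step 4 fills the remaining bins, with the ladder in that role.

\medskip\noindent\textbf{Step 1: Discarding the excess.}
The bulk has total size at least $T+\delta-(2M+3)N>\delta$. Discard bulk items as long as the amount still to be discarded is at least $n+2$. The amount left is then $0$ or lies in $[2,n+1]$. If it is odd, discard the ladder item $3$. What remains is an even number at most $n+1$. It is $0$, or the size of a ladder item, or $n+1=2+(n-1)$ with $n\ge5$. So we finish by discarding at most two even ladder items. The remaining items have total size $T$.

\medskip\noindent\textbf{Step 2: Making all sizes even.}
Let $p$ be the number of bins of odd size. By Lemma~\ref{lem:adm}, $p\le\lceil n/2\rceil$. Let $p'$ be the number of remaining odd items outside the reserve. The reserve contains an even number of odd items, so $p'\equiv T\equiv p\pmod2$. The ladder items $5,7,\dots$ give $p'\ge\lceil n/2\rceil-2$. If $p<\lceil n/2\rceil$, then $p'\ge p-1$, and hence $p'\ge p$ by parity. If $p=\lceil n/2\rceil$, then the spare pair gives $p'\ge p$.

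For $1\le l\le p$, put the $l$th smallest of these odd items into the $l$th bin of odd size. This item has size at most $2l+3$: either $2l+3>n$, or the ladder supplies $5,7,\dots,2l+3$. So bin $k$ receives size at most $5k$, and now every bin has even room.

Glue the odd items of the reserve into pairs of equal items. Glue the other $p'-p$ odd items into pairs in any way, and add these to the bulk. All sizes and rooms are now even, and we divide them by $2$. After moving surplus reserve items to the bulk, we have the following problem.
\begin{itemize}
\item Bin $k$ is empty and has size $b_k\ge(R-5)k/2\ge Rk/3$.
\item The ladder has one item of each size $1,\dots,m$, where $m=\lfloor n/2\rfloor$, with at most two exceptions.
\item For each heavy $k$ the reserve has $M$ items belonging to $k$. Their size $k'$ is $k$ if $k$ is odd, and $k/2$ if $k$ is even.
\item The bulk items have size at most $n$.
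\end{itemize}
From now on, the total size of the unplaced items always equals the total room.

Put $t=\lceil\eta n\rceil\le n/2$. Call bin $k$ \emph{small} if $k\le\eta n$, \emph{large} if $k>n-t$, and \emph{medium} otherwise. Each large bin has size at least $Rn/6$. So the large bins have total size at least
$$
\eta Rn^2/6>(M+1)n^2,
$$
which exceeds the total size of the ladder and the reserve. Consequently, the bulk is nonempty as long as all large bins are empty.

\medskip\noindent\textbf{Step 3: The medium bins.}
We fill these one at a time, using at most $L$ reserve items for each. A medium bin has size at least $R\eta n/3\ge8n/\eps$. Add bulk items until its room $y$ satisfies
$$
8n/\eps\le y\le9n/\eps.
$$
Call a heavy index $k$ \emph{active} if $k>\eps n/4$ and at least $L$ of its reserve items are still unplaced. At most $Ln$ reserve items have been used. So the number of heavy indices that are not active is at most
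$$
\frac{\eps n}4+\frac{Ln}{M-L}\le\frac{\eps n}2.
$$
By (R1), for each $g\ge3$ more than $\eps n/2$ active indices are not divisible by $g$.

Let $U=\{k':k\text{ active}\}$. The map $k\mapsto k'$ is at most two-to-one, so $|U|>\eps n/4$. An odd prime dividing all elements of $U$ would divide all active indices. If all elements of $U$ were even, then $4$ would divide all active indices. Hence $\gcd U=1$, and Lemma~\ref{lem:EG} writes $y$ as a sum of elements of $U$. Each summand exceeds $\eps n/8$, so there are at most $72/\eps\le L$ summands. They are therefore available in the reserve, and they complete the bin.

If $\eta n<1$, there are no small bins and only bin $n$ is large. The unplaced items then fill it exactly, and we are done.

\medskip\noindent\textbf{Step 4: The small and the large bins.}
Now let $\eta n\ge1$. Then at most $3\eta n$ bins remain, $m\ge1000$, and $n\le3m$. Move the rest of the reserve to the bulk.

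We maintain an integer $c$, the \emph{ceiling}, and a set of \emph{holes}, so that the unplaced ladder items are the integers in $[1,c]$ that are not holes. Initially $c=m$ and there are at most two holes.

Suppose that $z$ is an integer with $1000\le z\le c$, that $[1,z]$ contains at most $z/20$ holes, and that a bin has room $y\in[z,4z]$. We can then complete the bin as follows. Write $y$ as a sum of at most four integers in $[z/3,z]$, by splitting it into $\lceil y/z\rceil$ nearly equal parts. For each part $e$, the pairs $\{i,e-i\}$ with $e/4\le i<e/2$ are disjoint, and there are at least
$$
\frac z{12}-1>\frac z{20}+6
$$
of them. One of these pairs avoids the holes and the at most six items chosen for earlier parts. Thus the bin is completed by at most eight ladder items, all of size at least $z/12$. Their sizes become holes. We call this operation a \emph{closing at scale $z$}.

We treat the remaining bins other than bin $n$ in the following order: first those with $b_k\le m$, then the other small bins, and then the large bins. A bin with $b_k\le m$ is closed at scale $b_k$; note that $b_k\ge R/3\ge1000$. For any other bin we repeat the following move while its room exceeds $4c$.
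\begin{quote}
If the bulk is nonempty, put a bulk item into the bin. Otherwise, put the ladder item $c$ into the bin unless $c$ is a hole, and lower the ceiling by $1$.
\end{quote}
Then we close the bin at scale $c$.

The room stays at least $c$ during these moves. Indeed, it exceeds $m$ at the start; a bulk item is used only when $c=m$, and has size at most $3m$; and a ladder item has size at most $c$. The ceiling is lowered only when all unplaced items are distinct integers in $[1,c]$. Their total is at least $b_n\ge R\ge10^7$, so the ceiling never drops below $1000$. Hence every closing is possible, by the following claim.

\begin{claim}\label{cla:holes}
Before each closing, and for each $z\ge1000$, the interval $[1,z]$ contains at most $z/20$ holes.
\end{claim}
\noindent\textbf{Proof of Claim~\ref{cla:holes}.}
Only closings at scales at most $12z$ create holes in $[1,z]$. If $12z\ge m$, the number of all closings is at most $3\eta n\le108\eta z$.

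Suppose that $12z<m$. At most $36z/R$ bins have $b_k\le12z$. Any other bin closed at a scale at most $12z$ is large, since the ceiling equals $m$ until the large bins are started. Except for the first one, these large bins are filled entirely with distinct ladder items of size at most $12z$. Their number is therefore at most
$$
1+\frac{(12z)^2}{Rn/6}\le1+\frac{72z}R.
$$
Since $1/R\le\eta$, in both cases there are at most $1+108\eta z$ closings at scales at most $12z$. So $[1,z]$ contains at most $10+864\eta z\le z/20$ holes, as claimed.

\medskip
All bins except bin $n$ are now full, and the unplaced items fill bin $n$ exactly.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:general}}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:span} and Proposition~\ref{prop:pack}, packable monomials span $\cA_s$ whenever $s>\max\{D/2,E\}$ and $s\ne D/2+1$. If $D$ is even, Proposition~\ref{prop:crit}(i) gives $\cA_s=x_1\cA_{s-1}$ in the stated range.

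If exactly $\lfloor n/2\rfloor$ degrees are even, then there are as many odd degrees as odd weights, and $D$ is even. So for odd $D$ we have $E=0$, and Proposition~\ref{prop:crit}(ii) gives $\cA_{D-j}=x_1^{D-2j}\cA_j$ for all $j\le D/2$.

Each of these conclusions says that a set of monomials spans a graded piece of $\cA$. By Lemma~\ref{lem:spec}(ii), they hold for general complex forms. Finally, a surjection $A_j\to A_{D-j}$ is bijective by duality.
\end{proof}

\begin{remark}\label{rem:centre}
The degree $D/2+1$ cannot be included in Theorem~\ref{thm:general}. Take $n=4$, a large even $r$, and the degrees $2r,3r,4r,9r-10$. Then $E=0$ and $D=18r-20$. The forms $x_2^r,x_3^r,x_4^r,x_1^{9r-10}$ show that the degrees are admissible and $\frac15$-balanced. We have $(1-q)H(q)=(1-q^{9r-10})G(q)$, where $G(q)=\prod_{k=2}^4(1-q^{rk})/(1-q^k)$ is symmetric of degree $9r-9$ and has no linear term. So the coefficient of $q^{D/2}$ in $(1-q)H(q)$ is $-1$, and $H(q)$ is not unimodal.
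\end{remark}

\section{The coefficients near the centre}\label{sec:fourier}
Write $H(q)=\sum_jh_jq^j$ for the polynomial~\eqref{eq:H}. As in~\cite{OR82,Alm89,MSZ26}, we split a Fourier integral into a main term and a tail. Here the factors of $H(q)$ need not be polynomials, and we use admissibility to compare numerators with denominators.

\begin{proposition}\label{prop:centre}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$ and $R\ge10^4$, and let the admissible degrees $d_1\le\dots\le d_n=d$ satisfy $Rk\le d_k\le7Rn/5$. Then $h_s<h_{s-1}$ whenever $0<s-(D+1)/2\le d/2$.
\end{proposition}
\begin{proof}
Put $t=s-(D+1)/2$ and
$$
\varphi(\theta)=\frac{e^{-iD\theta/2}H(e^{i\theta})}{H(1)}=\prod_{k=1}^n\frac{k\sin(d_k\theta/2)}{d_k\sin(k\theta/2)}.
$$
Fourier inversion gives $h_j=\pi^{-1}H(1)\int_0^\pi\varphi(\theta)\cos((j-D/2)\theta)\,d\theta$, and hence
\begin{equation}\label{eq:inv}
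h_{s-1}-h_s=\frac{2H(1)}\pi\int_0^\pi\varphi(\theta)\sin(t\theta)\sin(\theta/2)\,d\theta.
\end{equation}
On $[0,2\pi/d]$ the integrand is nonnegative. The $h_j$ are dimensions, so $\varphi$ is the characteristic function of a symmetric random variable. Its variance is $\sum_k(d_k^2-k^2)/12\le nd^2$. Thus $\varphi(\theta)\ge1/2$ and $\sin(t\theta)\sin(\theta/2)\ge t\theta^2/8$ for $0\le\theta\le1/(d\sqrt n)$. The part of the integral over $[0,2\pi/d]$ is therefore at least
\begin{equation}\label{eq:mainterm}
\frac t{48\,d^3n^{3/2}}.
\end{equation}

\begin{claim}\label{cla:tail}
Let $2\pi/d\le\theta\le\pi$, $y=d\min\{\theta,\pi/n\}$ and $\gamma=0.995$. Then
$$
|\varphi(\theta)|\le\min\{\gamma,88/y\}^{n/10}.
$$
\end{claim}
\noindent\textbf{Proof of Claim~\ref{cla:tail}.}
Put $\rho(k)=|\sin(k\theta/2)|/k$. By continuity we may assume that $\rho(1),\dots,\rho(n)$ are nonzero. Since $|\sin|$ is subadditive, $\rho(k+l)\le\max\{\rho(k),\rho(l)\}$. Apply Lemma~\ref{lem:adm} to the $l$ weights with the smallest values of $\rho$. It shows that the $l$th smallest of the numbers $\rho(d_k)$ is at most the $l$th smallest of the numbers $\rho(k)$. Pairing degrees and weights in this order writes $|\varphi(\theta)|$ as a product of $n$ ratios $\rho(d_k)/\rho(k^*)$, each at most $1$.

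At least $9n/10$ of the degrees satisfy $d_k\ge Rn/10\ge d/14$. We consider only the ratios with these degrees.

If $\theta\ge\pi/n$, then $\sum_{k=1}^n\sin^2(k\theta/2)\ge2n/5$ by~\cite[Lemma~4.6]{MSZ26}. So at least $n/5$ weights satisfy $|\sin(k\theta/2)|\ge1/2$. Hence at least $n/10$ of the ratios are at most $28n/d$. This is at most $\min\{\gamma,88/y\}$, since $d\ge Rn$.

If $\theta\le\pi/n$, write $\sinc x=(\sin x)/x$. Each ratio under consideration is
$$
\frac{|\sinc(d_k\theta/2)|}{\sinc(k^*\theta/2)}\le\frac{28}y\cdot\frac\pi2\le\frac{44}y.
$$
This suffices when $y\ge88$. When $y<88$, the numerator is at most $\sinc(\pi/14)<0.992$ and the denominator is at least $\sinc(44/R)>0.999$. So the ratio is also at most $\gamma$, and the claim follows.

\medskip
For $n\ge40$, Claim~\ref{cla:tail} bounds the absolute value of the remaining part of the integral in~\eqref{eq:inv} by
$$
\frac t2\,88^4\gamma^{n/10-4}\int_{2\pi/d}^\pi\frac{\theta^2}{y^4}\,d\theta\le\frac t2\,88^4\gamma^{n/10-4}\,\frac{1+n^3}{d^3}.
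$$
This is smaller than~\eqref{eq:mainterm} once $n$ exceeds an absolute constant.
\end{proof}

\section{Proof of Theorems~\ref{thm:alm} and~\ref{thm:main}}\label{sec:end}
Take $\eps=1/250$, and let $R_0=R_\eps$ be given by~\eqref{eq:const}.

\begin{lemma}\label{lem:bal}
If $n\ge4$ and {\rm(A)} or {\rm(B)} holds, then the degrees are admissible and $\eps$-balanced.
\end{lemma}
\begin{proof}
Let $g\ge3$, and suppose that at most $\eps n$ elements of $S$ are not divisible by $g$. We may assume that $S\ne\emptyset$.

In case (A), the forms $x_k^{r_k}$ show admissibility, and Lemma~\ref{lem:spec}(i) gives $\tau(S)\le\sum_{k\in S}kr_k$. The multiples of $g$ in $[1,n]$ have sum at most $n(\lfloor n/3\rfloor+1)/2$, which is at most $3N/7$ for $n\ge4$. Since $R\le r_k\le5R/4$, they contribute at most $15T/31$ to $\sum_kkr_k$. The other elements of $S$ contribute at most $\frac54\eps Rn^2\le\frac52\eps T$. Now~\eqref{eq:bal} follows from $\frac{15}{31}+\frac52\eps<\frac12-\eps$.

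In case (B), let $d=\max_kd_k$. Let $J$ be the image of $(f_1,\dots,f_n)$ in $K[x_k:k\in S]$. By induction on $l$, every form of degree greater than $\tau(S)+(l-1)d$ lies in $J^l$. Fix a nonzero form $z$ of degree greater than $\tau(S)$. If $u$ is a form of degree at least $|S|d$, then $zu^l\in J^{l|S|}$ for all $l\ge1$. Hence $u$ lies in the integral closure of $J^{|S|}$.

The Brian\c con--Skoda theorem of Lipman and Sathaye~\cite{LS81} states that, in a regular local ring of dimension $e\ge1$, every ideal contains the integral closure of its $e$th power. Since $J$ is primary to the ideal of the variables, it gives $u\in J$. Therefore
$$
\tau(S)\le|S|d\le\Bigl(\frac13+\eps\Bigr)n\cdot\frac{7T}{5n}<\Bigl(\frac12-\eps\Bigr)T,
$$
which is~\eqref{eq:bal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both cases the degrees, once sorted, satisfy $Rk\le d_k\le7Rn/5$. Parts (i) and (ii) follow from Lemma~\ref{lem:bal} and Theorem~\ref{thm:general}. For (iii), Proposition~\ref{prop:centre} gives $h_s<h_{s-1}$ for $D/2<s\le\max\{D/2+1,E\}$, and (ii) gives $h_s\le h_{s-1}$ for all larger $s$. Since $H(q)$ is symmetric, it is unimodal.
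\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alm}]
Here $D=(r-1)n(n+1)/2$. If $r$ is even, then $E=0$. If $r$ and $n$ are odd, then $E=(r-1)(n^2-1)/4\le D/2$. So for $n\ge4$ the theorem follows from case (A) of Theorem~\ref{thm:main} and duality.

The case $n=1$ is immediate. For $n=2$ and even $r$, the algebra $A(r,2)$ has the strong Lefschetz property~\cite{AM25}, and hence so does a general $A$.

For $n=3$ only (ii) is at issue. By duality and openness, it suffices to find forms $f_1,f_2,f_3\in\C[x_2,x_3]$ of degrees $r,2r,3r$ whose ideal contains all monomials of degree greater than $D/2=3r-3$. Take $f_3=x_3^r$. If $3\mid r$, Lemma~\ref{lem:adm} for the weights $2,3$ gives a regular sequence $f_1,f_2$, and its quotient has top degree $3r-5$. If $3\nmid r$, it gives a regular sequence $g_1,g_2$ of degrees $r-2$ and $2r-2$, and we take $f_i=x_2g_i$. Then $(f_1,f_2)$ contains every multiple of $x_2$ of degree greater than $3r-7$. Every other monomial of degree greater than $3r-3$ is divisible by $x_3^r$.
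\end{proof}

The parity hypothesis in Theorem~\ref{thm:alm}(ii) cannot be dropped. For odd $r$ and even $n$ we have $E=D/2+(r-1)n/4$, and we saw in the introduction that $A_E\ne x_1A_{E-1}$.

\end{document}
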